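\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kr}{Kr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title[Nef Cones and Isomorphisms via the Koszul Complex]{Nef Cones and Isomorphisms of Moduli Spaces of Torsion Sheaves on $\mathbb{P}^2$ via the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

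\begin{abstract}
We give a short proof of Woolf's theorem that, for $\mu \geq 3$, the moduli spaces of semistable sheaves on $\bP^2$ with Hilbert polynomials $\mu m+\chi$ and $\mu m+\chi'$ are isomorphic if and only if $\chi \equiv \pm\chi' \pmod \mu$. On the way, we recover his calculation of their nef cones. A dimension count in the Koszul complex takes the place of Bridgeland stability and the minimal model program.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N(\mu,\chi)$ be the Simpson moduli space of semistable sheaves on the complex projective plane with Hilbert polynomial $\mu m+\chi$. Its general point is a line bundle on a smooth curve of degree $\mu$. For $\mu \geq 3$ its nef cone has two edges, and one of them comes from the map sending a sheaf to its support. Woolf found the other edge in \citep{woolf}, and deduced that $N(\mu,\chi) \cong N(\mu,\chi')$ if and only if $\chi \equiv \pm\chi' \pmod \mu$ (theorem 8.1 of that paper). In this paper, we will prove both results by elementary means, for all $\mu \geq 3$ and all $\chi$.

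The hard part is to produce the second nef divisor. Woolf does this by determining the largest wall in a half plane of Bridgeland stability conditions. This requires showing that destabilizing subobjects persist along walls, bounding the walls of higher rank, and using the results of \citep{abch} on the stability of ideal sheaves. The positivity lemma of \citep{bayermacri} then gives a nef class, and he obtains a morphism from it by using the minimal model program to show that $N(\mu,\chi)$ is a Mori dream space. The calculation for $\chi=1$ in \citep{choichung} is also based on wall-crossing, as are the studies of moduli of sheaves on $\bP^2$ in \citep{bmw} and \citep{lizhao}. When $\chi$ and $\chi'$ are prime to $\mu$, Lim, Moreira, and Pi show in \citep{lmp}, by a computer-assisted calculation, that even the cohomology rings tell the spaces apart.

We will instead write the morphism down. After twisting and dualizing, we can assume that $\chi=\binom{\mu}{2}-\epsilon$ with $0 \leq \epsilon \leq \frac{\mu}{2}$. The morphism then sends a sheaf $\cF$ to the multiplication map
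\[ H^0(\cO_{\bP^2}(1)) \otimes H^0(\cF) \to H^0(\cF(1)), \]
viewed as a Kronecker module. What has to be checked is that this module is semistable. This follows from proposition \ref{growth}, which says that a large space of sections that grows slowly under multiplication by linear forms gives rise to a subsheaf of large slope. Its proof is a short induction.

The idea of studying a sheaf through a Kronecker module of sections is that of \citep{ack}, building on \citep{simpson}. There the module is formed from $H^0(\cF(n))$ and $H^0(\cF(m))$ with $m \gg n \gg 0$, and the resulting divisor is ample. To reach the edge of the nef cone we need a sharp bound for consecutive twists, similar in spirit to the one in \citep{gotzmann} for Hilbert schemes. Quiver descriptions of Bridgeland moduli spaces appear in \citep{abch} and \citep{bmw}, and \citep{maican2} compares the semistability of certain one-dimensional sheaves with that of their resolutions. Our contribution is proposition \ref{growth} and the direct construction that it allows.

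Once we have the morphism, we will show that for $\epsilon<\frac{\mu}{2}$ its exceptional locus meets the Picard variety of each smooth curve in dimension exactly $\epsilon$. The contracted curves, and the use of this dimension to distinguish the moduli spaces, are Woolf's ideas, but we do not assume any of his results. His theorems on effective cones and on the Mori dream property are neither used nor reproved here.

\section{Preliminaries on Torsion Sheaves and Kronecker Modules}

In this section, we will fix notation and list the facts about the two moduli spaces which we take from the literature. We work over $\C$, and write $\cO=\cO_{\bP^2}$ and $V=H^0(\cO(1))$.

\begin{defn}
A coherent sheaf on $\bP^2$ with Hilbert polynomial $\mu m+\chi$, $\mu>0$, is said to have multiplicity $\mu$ and slope $\chi/\mu$. It is pure if it has no nonzero subsheaf of finite length. A pure sheaf is semistable (resp.~stable) if each nonzero proper subsheaf has slope at most (resp.~less than) its own.
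\end{defn}

From now on $\mu \geq 3$, and $g=\binom{\mu-1}{2}$ is the genus of a smooth plane curve of degree $\mu$. We need the following facts from \citep{lepotier}. The space $N(\mu,\chi)$ is an irreducible projective variety of dimension $\mu^2+1$, and it corepresents the functor of flat families of semistable sheaves. Taking Fitting supports defines a morphism
\[ s:N(\mu,\chi) \to \bP H^0(\cO(\mu)) \]
to a space of dimension $\mu^2+1-g$. The fiber over a smooth curve $C$ is the variety of line bundles on $C$ of Euler characteristic $\chi$, all of which are stable.

If $a \in K(\bP^2)$ satisfies $\chi(a \cdot [\cF])=0$ for $\cF \in N(\mu,\chi)$, there is a determinant line bundle $\lambda(a)$ on $N(\mu,\chi)$, additive in $a$. It is characterized by pulling back functorially to $\det R\pi_*(\mathscr F \otimes a)$ for each family $\mathscr F$, where $\pi$ is the projection to the base. Let $h$ be the class of the structure sheaf of a line, and let $\delta=\gcd(\mu,\chi)$. Then $\Pic(N(\mu,\chi))$ is freely generated by
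\[ \cL_0=\lambda(h^2)=s^*\cO(1) \qquad \text{and} \qquad \cL_1=\lambda\left(\tfrac{1}{\delta}(-\mu+\chi h)\right). \]
(Our signs are those of \citep{choichung}.) In particular $\Pic^0$ is trivial, and these two classes are a basis of the real N\'eron-Severi space.

Twisting by $\cO(1)$ identifies $N(\mu,\chi)$ with $N(\mu,\chi+\mu)$. By \citep{maican}, the operation $\cF \mapsto \cF^D=\mathscr{E}xt^1(\cF,\omega_{\bP^2})$ preserves semistability and identifies $N(\mu,\chi)$ with $N(\mu,-\chi)$. Since $\mu$ divides $2\binom{\mu}{2}$, changing the sign of $\chi$ changes the sign of $\binom{\mu}{2}-\chi$ modulo $\mu$. These isomorphisms therefore let us bring any $\chi$ into the following form.

\begin{defn}
We say that $\chi$ is normalized if $\chi=\binom{\mu}{2}-\epsilon$ with $0 \leq \epsilon \leq \frac{\mu}{2}$.
\end{defn}

For normalized $\chi$ we have $\epsilon \leq \lfloor \mu/2 \rfloor \leq g$, and
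\begin{equation}\label{slope}
\frac{\chi}{\mu} \geq \frac{\mu-2}{2}, \qquad \text{with equality only if } \epsilon=\frac{\mu}{2}.
\end{equation}
The next lemma is standard; see \citep{choichung2} for much more precise bounds.

\begin{lem}\label{vanishing}
If $\cF$ is semistable of multiplicity $\mu$ and slope $p>\frac{\mu-3}{2}$, then $H^1(\cF)=0$.
\end{lem}
\begin{proof}
By Serre duality, $H^1(\cF)^* \cong \Ext^1(\cF,\omega_{\bP^2}) \cong H^0(\cF^D)$. As $\cF^D$ is pure, a nonzero section would generate the structure sheaf of a plane curve of some degree $e \leq \mu$. This subsheaf has slope $\frac{3-e}{2} \geq \frac{3-\mu}{2}>-p$, but $\cF^D$ is semistable of slope $-p$.
\end{proof}

\begin{defn}
A Kronecker module of dimension $(a,b)$ is a linear map $V \otimes A \to B$, where $\dim A=a$ and $\dim B=b$. A submodule is a pair of subspaces $A' \subset A$, $B' \subset B$ such that $V \otimes A'$ maps into $B'$. The module is semistable if $b\dim A' \leq a\dim B'$ for all submodules, and stable if in addition equality holds only for $(0,0)$ and $(A,B)$.
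\end{defn}

By \citep{king}, the S-equivalence classes of semistable modules of dimension $(a,b)$ are the points of a projective variety $\Kr(a,b)$, and a module which is S-equivalent to a stable one is isomorphic to it. A family $V \otimes \cA \to \cB$ of semistable modules, with $\cA$ and $\cB$ vector bundles on $S$, functorially determines a morphism $S \to \Kr(a,b)$. The ample line bundle coming from the GIT construction pulls back to a fixed positive power of $(\det \cB)^{a} \otimes (\det \cA)^{-b}$.

\section{Growth of Spaces of Sections}

In this section, we will prove the estimate on which everything else depends. Let $\cF$ be a pure one-dimensional sheaf, and let $U \subset H^0(\cF)$ be a subspace. We write $V^nU \subset H^0(\cF(n))$ for the span of the products of elements of $U$ with forms of degree $n$. For large $n$, the number $\dim V^nU$ is given by the Hilbert polynomial of the subsheaf generated by $U$.

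\begin{defn}
The growth of $U$ is $\gamma(U)=\dim VU-\dim U$.
\end{defn}

We note that $\gamma(U) \geq 1$ if $U \neq 0$. Indeed, multiplication by a general $z \in V$ is injective on $\cF$. If $\gamma(U) \leq 0$, then $VU=zU$, and so $V^nU=z^nU$ for all $n$. But then $U$ generates a nonzero subsheaf of finite length.

\begin{lem}\label{koszul}
Let $U^-=\{u \in H^0(\cF(-1)) : Vu \subset U\}$. Then
\[ \dim U-\dim U^- \leq 2\gamma(U)-\gamma(VU). \]
\end{lem}
\begin{proof}
The Koszul complex of a basis $x,y,z$ of $V$ is an exact sequence of vector bundles, so it remains exact after tensoring with $\cF$:
\[ 0 \to \cF(-1) \to \cF^{\oplus 3} \to \cF(1)^{\oplus 3} \to \cF(2) \to 0. \]
Its complex of global sections contains the subcomplex
\[ 0 \to U^- \to U^{\oplus 3} \xrightarrow{\alpha} (VU)^{\oplus 3} \xrightarrow{\beta} V^2U \to 0. \]
Since $H^0$ is left exact, an element of $\ker \alpha$ equals $(xu,yu,zu)$ for a unique $u \in H^0(\cF(-1))$, and this $u$ lies in $U^-$ by definition. Hence $\alpha$ has rank $3\dim U-\dim U^-$. Since $\beta$ is surjective and $\beta\alpha=0$, we get
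\[ \dim V^2U \leq 3\dim VU-3\dim U+\dim U^-=3\gamma(U)+\dim U^-. \]
Now substitute $\dim V^2U=\dim U+\gamma(U)+\gamma(VU)$.
\end{proof}

So if the growth increases when we go up one degree, then it decreases when we go down one degree. This lets us argue by induction on the growth.

\begin{prop}\label{growth}
Let $\cF$ be a pure one-dimensional sheaf on $\bP^2$, and let $U \subset H^0(\cF)$ be a nonzero subspace of growth $k$. If $\dim U>\binom{k}{2}$, then $\cF$ has a nonzero subsheaf of multiplicity at most $k$ and slope at least $\frac{\dim U}{k}$.
\end{prop}
\begin{proof}
We assume the result for all pure sheaves and all nonzero subspaces of growth less than $k$. (For $k=1$ there are no such subspaces.)

If $\gamma(V^nU)=k$ for all $n \geq 0$, then the subsheaf generated by $U$ has Hilbert polynomial $km+\dim U$, and we are done. Otherwise, take the least $n \geq 0$ with $\gamma(V^{n+1}U) \neq k$, and replace $(\cF,U)$ by $(\cF(n),V^nU)$. This preserves $k$ and the hypothesis, and it adds $n$ both to $\frac{\dim U}{k}$ and to the slope of every subsheaf. We may therefore assume that $\gamma(VU) \neq k$.

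Suppose that $\gamma(VU)<k$. Since $\dim VU>\binom{k}{2}$, the inductive hypothesis applies to $VU$. It gives a nonzero subsheaf of $\cF(1)$ of multiplicity less than $k$ and slope at least
\[ \frac{\dim VU}{\gamma(VU)} \geq \frac{\dim VU}{k}=\frac{\dim U}{k}+1. \]
Its twist by $\cO(-1)$ is the subsheaf we want.

Suppose instead that $\gamma(VU)>k$. Lemma \ref{koszul} gives $\dim U-\dim U^- \leq k-1$. As $VU^- \subset U$, it follows that
\[ \gamma(U^-) \leq k-1 \qquad \text{and} \qquad \dim U^->\binom{k}{2}-(k-1)=\binom{k-1}{2} \geq 0. \]
The inductive hypothesis thus applies to $U^-$. It gives a nonzero subsheaf of $\cF(-1)$ of multiplicity less than $k$ and slope at least
\[ \frac{\dim U^-}{\gamma(U^-)} \geq \frac{\dim U^-}{k} \geq \frac{\dim U}{k}-1. \]
This time we twist by $\cO(1)$.
\end{proof}

\section{The Nef Cone}

In this section, $\chi=\binom{\mu}{2}-\epsilon$ is normalized and $N=N(\mu,\chi)$. We will construct a morphism from $N$ to a space of Kronecker modules, find curves which it contracts, and conclude that it gives the second edge of the nef cone.

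Let $\cF$ be a semistable sheaf with Hilbert polynomial $\mu m+\chi$. By \eqref{slope} and lemma \ref{vanishing}, $H^1(\cF)=H^1(\cF(1))=0$. The multiplication map
\[ M(\cF): V \otimes H^0(\cF) \to H^0(\cF(1)) \]
is therefore a Kronecker module of dimension $(\chi,\chi+\mu)$.

\begin{prop}\label{semistable}
The module $M(\cF)$ is semistable. If $\cF$ is stable and $\epsilon<\frac{\mu}{2}$, then $M(\cF)$ is stable.
\end{prop}
\begin{proof}
It is enough to test the submodules $(U,VU)$ with $0 \neq U \subset H^0(\cF)$. Let $k=\gamma(U)$. The inequality $(\chi+\mu)\dim U \leq \chi \dim VU$ is equivalent to
\begin{equation}\label{test}
\frac{\dim U}{k} \leq \frac{\chi}{\mu}.
\end{equation}
For $U=H^0(\cF)$ it forces $VU=H^0(\cF(1))$, so for stability we only need it to be strict when $U \neq H^0(\cF)$.

If $k \geq \mu$, then \eqref{test} holds because $\dim U \leq \chi$, and it is strict when $U \neq H^0(\cF)$.

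If $k<\mu$ and $\dim U \leq \binom{k}{2}$, then $\frac{\dim U}{k} \leq \frac{k-1}{2} \leq \frac{\mu-2}{2}$. So \eqref{test} follows from \eqref{slope}, and it is strict when $\epsilon<\frac{\mu}{2}$.

If $k<\mu$ and $\dim U>\binom{k}{2}$, then proposition \ref{growth} gives a nonzero subsheaf of slope at least $\frac{\dim U}{k}$, which is proper because its multiplicity is less than $\mu$. So \eqref{test} follows from the semistability of $\cF$, and it is strict when $\cF$ is stable.
\end{proof}

By cohomology and base change, $H^0(\cF)$ and $H^0(\cF(1))$ form vector bundles on the base of any flat family of such sheaves, compatibly with pullback. Since $N$ corepresents the moduli functor, $\cF \mapsto M(\cF)$ defines a morphism
\[ f:N \to \Kr(\chi,\chi+\mu). \]
The ample line bundle on the target pulls back to a positive multiple of
\[ D=\lambda\big(\chi[\cO(1)]-(\chi+\mu)[\cO]\big)=\delta\cL_1+\chi\cL_0, \]
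where we have used that $[\cO(1)]=1+h+h^2$. In particular, $D$ is semiample.

\begin{defn}
The exceptional locus $E \subset N$ is the union of the complete irreducible curves contracted by $f$, i.e.~of those on which $D$ has degree 0. For a smooth plane curve $C$ of degree $\mu$, we let $\Sigma_\epsilon(C)$ be the set of line bundles $\cO_C(\mu-2)(-W)$, where $W$ runs over the effective divisors of degree $\epsilon$ on $C$.
\end{defn}

These line bundles have Euler characteristic $\mu(\mu-2)-\epsilon+1-g=\chi$, so $\Sigma_\epsilon(C) \subset s^{-1}(C)$. Up to sign and translation, $\Sigma_\epsilon(C)$ is the Abel-Jacobi image of the $\epsilon$-th symmetric power of $C$. Since $\epsilon \leq g$, it is a closed subvariety of dimension $\epsilon$. (For $\epsilon=0$ it is a single point.)

\begin{lem}\label{contracted}
For every smooth plane curve $C$ of degree $\mu$, we have $\Sigma_\epsilon(C) \subset E$.
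\end{lem}
\begin{proof}
Fix $W \subset C$, and regard it as a subscheme of $\bP^2$. The smooth curves of degree $\mu$ containing $W$ form an open subset $T$ of a projective space of dimension at least $\binom{\mu+2}{2}-\epsilon-1>0$, and $C \in T$. The equation of a curve $C' \in T$ gives an exact sequence
\[ 0 \to \cO(-2) \to \cI_W(\mu-2) \to \cO_{C'}(\mu-2)(-W) \to 0. \]
The cokernels form a flat family of stable sheaves with distinct supports, so they define an injective morphism $T \to N$. Since $\cO(-2)$ and $\cO(-1)$ have no cohomology, the Kronecker module of every one of them is
\[ V \otimes H^0(\cI_W(\mu-2)) \to H^0(\cI_W(\mu-1)). \]
Thus $f$ is constant on the closure of the image of $T$, which is an irreducible projective variety of positive dimension through $\cO_C(\mu-2)(-W)$.
\end{proof}

\begin{thm}\label{nef}
Let $\mu \geq 3$, and let $\chi$ be normalized. The nef cone of $N(\mu,\chi)$ is spanned by the semiample classes $\cL_0$ and $D=\delta\cL_1+\chi\cL_0$.
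\end{thm}
\begin{proof}
Both classes are semiample, hence nef. Neither is ample, since $s$ has fibers of positive dimension and, by lemma \ref{contracted}, so does $f$. They are therefore linearly independent classes on the boundary of a two-dimensional cone.
\end{proof}

By twisting and dualizing, this gives the nef cone for every $\chi$. For the next section, we also need a converse to lemma \ref{contracted}.

\begin{prop}\label{exceptional}
If $\epsilon<\frac{\mu}{2}$, then $E \cap s^{-1}(C)=\Sigma_\epsilon(C)$ for every smooth plane curve $C$ of degree $\mu$.
\end{prop}
\begin{proof}
Let $\cF \in s^{-1}(C)$ be a line bundle which is not in $\Sigma_\epsilon(C)$. We will show that it is the only point in its fiber of $f$. There is no nonzero map $\cF \to \cO_C(\mu-2)$, and $\omega_C=\cO_C(\mu-3)$, so $H^1(\cF(-1))=0$ by Serre duality on $C$. Thus $\cF$ is 0-regular, and so it is globally generated (lecture 14 of \citep{mumford}). Consider the sequence
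\[ 0 \to \cR \to H^0(\cF) \otimes \cO \to \cF \to 0. \]
We have $H^1(\cR)=0$ and $H^2(\cR(-1)) \cong H^1(\cF(-1))=0$, so $\cR(1)$ is also 0-regular and globally generated. Its space of sections is the kernel $Q$ of the linear map $M(\cF)$. Hence $\cF$ is the cokernel of the natural map $Q \otimes \cO(-1) \to H^0(\cF) \otimes \cO$.

Now let $\cF'$ be a semistable sheaf with $f(\cF')=f(\cF)$. By proposition \ref{semistable}, $M(\cF)$ is stable, so $M(\cF) \cong M(\cF')$. The resulting map
\[ H^0(\cF) \otimes \cO \cong H^0(\cF') \otimes \cO \to \cF' \]
kills the image of $Q \otimes \cO(-1)$, so it induces a nonzero map $\cF \to \cF'$. This is an isomorphism, because $\cF$ is stable and $\cF'$ is semistable with the same Hilbert polynomial.
\end{proof}

\section{Isomorphisms Between the Moduli Spaces}

Which of the spaces $N(\mu,\chi)$ are isomorphic to one another? The dimension $\mu^2+1$ determines $\mu$. For $\mu=1$ they are all planes, and for $\mu=2$ they are all isomorphic to $\bP^5$ \citep{lepotier}. We can now prove Woolf's theorem, which settles the remaining cases.

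\begin{thm}
Let $\mu \geq 3$, and let $\chi$ and $\chi'$ be any integers. The varieties $N(\mu,\chi)$ and $N(\mu,\chi')$ are isomorphic if and only if $\chi \equiv \pm\chi' \pmod \mu$.
\end{thm}
\begin{proof}
Twisting and duality show that the condition is sufficient. They also let us assume that $\chi=\binom{\mu}{2}-\epsilon$ and $\chi'=\binom{\mu}{2}-\epsilon'$ are normalized, and it is then enough to show that an isomorphism forces $\epsilon=\epsilon'$. Suppose to the contrary that $\epsilon<\epsilon'$ and that $\varphi:N' \to N$ is an isomorphism, where primes denote the objects attached to $\chi'$. Then $\epsilon<\frac{\mu}{2}$ and $\epsilon<g$, so proposition \ref{exceptional} applies to $N$ and shows that $E \neq N$.

By theorem \ref{nef}, $\varphi^*$ takes the rays spanned by $\cL_0$ and $D$ to those spanned by $\cL_0'$ and $D'$, in some order. The curves on which $\cL_0'$ has degree 0 cover $N'$, since every component of every fiber of $s'$ has dimension at least $g>0$. The curves on which $D$ has degree 0 do not cover $N$. Hence $\varphi^*D$ is proportional to $D'$, and $\varphi^*\cL_0$ is proportional to $\cL_0'$. The first statement gives $\varphi(E')=E$. The second shows that $s \circ \varphi$ is constant on each irreducible fiber of $s'$.

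Choose a general point of $N'$. Both it and its image under $\varphi$ have smooth support, say $C'$ and $C$ respectively. Then $\varphi$ maps $s'^{-1}(C')$ into $s^{-1}(C)$. Applying lemma \ref{contracted} to $N'$ and proposition \ref{exceptional} to $N$, we get
\[ \varphi(\Sigma_{\epsilon'}(C')) \subset E \cap s^{-1}(C)=\Sigma_\epsilon(C). \]
Comparing dimensions gives $\epsilon' \leq \epsilon$, a contradiction.
\end{proof}

\end{document}
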